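# A short proof that a weakly coupled Allen–Cahn system converges to a Brakke flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laux and Takasao proved that a weakly coupled vector-valued Allen–Cahn system converges, globally in time and unconditionally, to a multiphase mean curvature flow in the sense of Brakke. We give a short proof. It rests on the observation that the excess $(\varepsilon|\nabla u_i|-\sqrt{2W(u_i)})_+$ is a subsolution of a uniformly damped heat equation with a small source. Adding a multiple of its square to the energy density gives a monotonicity formula with no discrepancy term. The proof uses only two of the five original hypotheses on the initial data.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and fix $\alpha\in(0,1)$. Put
$$W(s)=s^2(1-s)^2,\qquad \Phi(s)=\int_0^s\sqrt{2W},\qquad \sigma=\Phi(1),$$
and, for $u\in\mathbb R^n$,
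$$g(u)=\sigma-\sum_{i=1}^n\Phi(u_i),\qquad F_\varepsilon(u)=\frac1\varepsilon\sum_{i=1}^nW(u_i)+\frac{g(u)^2}{2\varepsilon^\alpha}.$$
We study the system introduced in [LT]:
$$\varepsilon\partial_tu^\varepsilon=\varepsilon\Delta u^\varepsilon-\partial_uF_\varepsilon(u^\varepsilon)\quad\text{in }\mathbb T^d\times(0,\infty),\qquad u^\varepsilon(\cdot,0)=u_0^\varepsilon. \tag{1}$$
Its energy density, discrepancy and energy measures are
$$e^\varepsilon=\frac\varepsilon2|\nabla u^\varepsilon|^2+F_\varepsilon(u^\varepsilon),\qquad \xi^\varepsilon=\frac\varepsilon2|\nabla u^\varepsilon|^2-F_\varepsilon(u^\varepsilon),\qquad \omega_t^\varepsilon=e^\varepsilon(\cdot,t)\,dx.$$

As in [LT, Definition 1], a weakly measurable family of Radon measures $(\omega_t)_{t\ge0}$ on $\mathbb T^d$ is a *rectifiable Brakke flow* if the following two conditions hold.

**(B1)** For a.e. $t$, the measure $\omega_t$ and the set $\operatorname{supp}\omega_t$ are $(d-1)$-rectifiable. The associated varifold $\omega_t\otimes\delta_{T_x\omega_t}$ has first variation $-H\omega_t$, and $H(x,t)\perp T_x\omega_t$ for $\omega_t$-a.e. $x$.

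**(B2)** For all $0\le t_1<t_2<\infty$ and all nonnegative $\varphi\in C^1(\mathbb T^d\times[0,\infty))$,
$$\int\varphi\,d\omega_t\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\varphi|H|^2+H\cdot\nabla\varphi+\partial_t\varphi\big)\,d\omega_t\,dt.$$

**Theorem.** *Let $u^\varepsilon$ solve (1), where $u_0^\varepsilon\in H^1(\mathbb T^d;[0,1]^n)$ and $E_0:=\sup_{\varepsilon\in(0,1]}\omega_0^\varepsilon(\mathbb T^d)<\infty$.*

**(a)** *Every sequence $\varepsilon\to0$ has a subsequence along which $\omega^\varepsilon_t\overset{*}{\rightharpoonup}\omega_t$ for every $t\ge0$, and $u^\varepsilon$ converges in $L^1_{\rm loc}(\mathbb T^d\times[0,\infty))$ to a map with values in the standard basis $\{\mathbf e_1,\dots,\mathbf e_n\}$.*

**(b)** *Every such limit $(\omega_t)_{t\ge0}$ is a rectifiable Brakke flow with initial condition $\omega_0=\lim\omega_0^\varepsilon$.*

**(c)** *The discrepancy $\xi^\varepsilon$ tends to $0$ in $L^1(\mathbb T^d\times(0,T))$ for every $T<\infty$. Moreover, for all small $\varepsilon$ and all $t>0$,*
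$$\int_{\mathbb T^d}\xi^\varepsilon_+(x,t)\,dx\le C(d,n)\,E_0\Big(\varepsilon^{1-\alpha}+\exp\Big(-\frac{t}{2\varepsilon^2}\Big)\Big). \tag{2}$$

Parts (a) and (b) contain the main theorem of [LT] (Theorem 1 there), and (c) contains its Theorems 2 and 3. The statement of Theorem 1 in [LT] prints $\varepsilon|\nabla u|^2$ in the energy measure; our $\frac\varepsilon2|\nabla u|^2$ is the normalization used in its initial condition and its proof.

Laux and Takasao also assume a pointwise gradient bound, a pointwise discrepancy bound and an upper density bound on the initial data. We need none of these. As in [LT], integrality of the limit is not asserted.

### 1.2. Previous work

Ilmanen [I] proved convergence to a Brakke flow for the scalar equation, using a diffuse version of Huisken's monotonicity formula [H]. Soner [So] studied the scalar limit for general initial data. For systems with three or more wells, Bronsard and Reitich [BR] gave formal asymptotics. Laux and Simon [LS] proved convergence under the assumption that the energies converge. Fischer and Marveggio [FM] proved it for special potentials as long as a strong solution exists.

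The first global unconditional result is that of Laux and Takasao [LT], who devised the potential $F_\varepsilon$. Theirs is the only earlier proof I know of. It has three main parts.

1. The discrepancy term in the monotonicity formula is controlled by adapting [TT]. This takes a pointwise barrier estimate, a lower density bound at intermediate scales, a covering argument, a decay estimate away from the interfaces, and a continuity argument for upper density ratios. Chen's integral estimate [C] is also used.
2. The negative part of the discrepancy is removed using a clearing-out lemma and Ilmanen's forward density lemma.
3. Varifold limits are taken along time-dependent subsequences. Perpendicularity of $H$ and measurability in time are then proved separately.

### 1.3. What is new

The new ingredients are Lemmas 1 and 2. These two direct computations replace all of part 1, and they are the reason the additional hypotheses can be dropped.

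The rest adapts known ideas and is proved in full. Section 4 is a clearing-out argument in the manner of [I, MT, LT], arranged so that no upper density bound is needed. Section 5 follows the idea of Ambrosio and Soner [AS] of passing to the limit in the stress tensor before equipartition is known. This makes the forward density lemma unnecessary. One space-time limit of a Gram matrix then gives measurability, perpendicularity and lower semicontinuity together.

Besides textbook measure theory and parabolic theory, we use two classical facts, both also used in [LT]. Write $\Theta^*(\mu,x)=\limsup_{r\to0}r^{1-d}\mu(B_r(x))$.

**(F1)** [Si, Theorem 3.2] If $\mu$ is a Radon measure and $S$ is a Borel set with $\mathcal H^{d-1}(S)<\infty$, then $\Theta^*(\mu,x)>0$ for $\mu$-a.e. $x\in S$.

**(F2)** (Allard's rectifiability theorem [A, 5.5(1)]) A $(d-1)$-varifold $V$ in $\mathbb R^d$ is rectifiable if it has locally bounded first variation and $\Theta^*(\|V\|,x)>0$ for $\|V\|$-a.e. $x$.

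## 2. Basic identities and compactness

We usually omit the superscript $\varepsilon$. Constants $C,c>0$ depend only on $d$ and $n$. Functions and measures on $\mathbb T^d$ are identified with their periodic extensions to $\mathbb R^d$.

The map $\partial_uF_\varepsilon$ is locally Lipschitz, and its $i$-th component vanishes when $u_i\in\{0,1\}$. By standard theory and the maximum principle, (1) has a unique bounded solution. It takes values in $[0,1]^n$ and lies in $C([0,\infty);H^1)$. It is smooth for $t>0$, since $F_\varepsilon$ is a polynomial on $[0,1]^n$.

Set
$$h(s)=\sqrt2\,s(1-s),\qquad \kappa=\varepsilon^{1-\alpha},\qquad L=\varepsilon^2(\partial_t-\Delta).$$
On $[0,1]$ we have $h=\sqrt{2W}$, so (1) reads
$$Lu_i=h(u_i)\big(\kappa g(u)-h'(u_i)\big). \tag{3}$$
Throughout, $\varepsilon\le1$ is so small that $\kappa|g|\le\frac18$ on $[0,1]^n$.

Define
$$\Lambda=\varepsilon\sum_i\nabla u_i\otimes\nabla u_i,\qquad J=-\varepsilon\sum_i\partial_tu_i\,\nabla u_i,\qquad D=\varepsilon|\partial_tu|^2.$$
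Then $\operatorname{tr}\Lambda=e+\xi$ and $|J|^2\le2eD$. Differentiating and using (1) gives
$$\partial_te=-\operatorname{div}J-D,\qquad \operatorname{div}(e\,\mathrm{Id}-\Lambda)=J.$$
Hence, for $C^1$ functions $\varphi$ and vector fields $X$,
$$\frac d{dt}\int\varphi e\,dx=\int\big(-\varphi D+J\cdot\nabla\varphi+e\,\partial_t\varphi\big)\,dx, \tag{4}$$
$$\int(e\,\mathrm{Id}-\Lambda):\nabla X\,dx=-\int J\cdot X\,dx. \tag{5}$$
Taking $\varphi=1$ and using Cauchy–Schwarz, we obtain
$$\omega^\varepsilon_t(\mathbb T^d)\le E_0,\qquad \int_0^\infty\!\!\int_{\mathbb T^d}D\le E_0,\qquad \int_{t_1}^{t_2}\!\!\int_{\mathbb T^d}|J|\le E_0\sqrt{2(t_2-t_1)}. \tag{6}$$

**Proof of (a).** Let $\varphi\in C^1(\mathbb T^d)$. By (4) and (6), the functions $t\mapsto\int\varphi\,d\omega_t^\varepsilon$ are uniformly bounded and have uniformly bounded variation on each $[0,T]$. Apply Helly's selection theorem to a countable family of such $\varphi$ that is dense in $C(\mathbb T^d)$. A diagonal subsequence then satisfies $\omega_t^\varepsilon\overset*\rightharpoonup\omega_t$ for every $t\ge0$.

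Young's inequality gives $|\nabla\Phi(u_i)|\le e$ and $|\partial_t\Phi(u_i)|\le e+D$. So $\Phi(u_i)$ is bounded in $BV(\mathbb T^d\times(0,T))$ for each $T$. Since $\Phi:[0,1]\to[0,\sigma]$ is a homeomorphism, a subsequence of $u^\varepsilon$ converges a.e. and in $L^1_{\rm loc}$. By the energy bound, the limit satisfies $W(u_i)=0$ for all $i$ and $g(u)=0$. It therefore takes values in $\{\mathbf e_1,\dots,\mathbf e_n\}$. ∎

From now on, fix any sequence $\varepsilon\to0$ with $\omega_t^\varepsilon\overset*\rightharpoonup\omega_t$ for all $t\ge0$. The variation bounds pass to the limit. Thus $t\mapsto\omega_t$ is weakly measurable, and it is weak-$*$ continuous at all but countably many $t>0$. We call these points of continuity *continuity times*.

## 3. The gradient excess and the monotonicity formula

Define
$$Q=\frac1\varepsilon\sum_{i=1}^n\big(\varepsilon|\nabla u_i|-h(u_i)\big)_+^2.$$
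This measures the failure of Modica's gradient bound [M] in each component.

**Lemma 1.** *We have $Q\le2e$ and $\xi\le\sqrt{2eQ}$. In the sense of distributions on $\mathbb T^d\times(0,\infty)$,*
$$LQ\le-Q+C\kappa^2e. \tag{7}$$

*Proof.* Put $p_i=\varepsilon|\nabla u_i|$ and $z_i=p_i-h(u_i)$. Since $h\ge0$, we have $Q\le\varepsilon^{-1}\sum_ip_i^2\le2e$. Also
$$\xi\le\frac1{2\varepsilon}\sum_i\big(p_i^2-h(u_i)^2\big)\le\frac1\varepsilon\sum_ip_i\,(z_i)_+\le\sqrt{2eQ}.$$

To prove (7), fix $i$ and write $p=p_i$, $z=z_i$. Evaluate $h,h',h''$ at $u_i$ and put $b=\kappa g(u)-h'$, so that $Lu_i=hb$. On the open set $\{z>0\}$ the gradient $\nabla u_i$ does not vanish, so $z$ is smooth there.

On this set, differentiate (3) and apply Kato's inequality $\Delta|w|\ge\frac w{|w|}\cdot\Delta w$ to $w=\nabla u_i$. This gives
$$Lp\le(h'b-hh'')\,p+\kappa\varepsilon h\,|\nabla(g(u))|.$$
The chain rule gives
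$$L\big(h(u_i)\big)=h'hb-h''p^2.$$
Subtracting, we find
$$Lz\le(h'b+h''p)\,z+C\kappa\varepsilon|\nabla u|.$$
The coefficient of $z$ is uniformly negative. Indeed, $h''=-2\sqrt2<0$, $p>h$, and
$$(h')^2-hh''=2(1-2u_i)^2+4u_i(1-u_i)=1+(1-2u_i)^2\ge1.$$
Hence $h'b+h''p\le\kappa g(u)h'-1\le-\frac34$, and
$$Lz\le-\tfrac34z+C\kappa\varepsilon|\nabla u|\qquad\text{on }\{z>0\}.$$

For $\delta>0$, the function $(z-\delta)_+^2$ is locally $C^{1,1}$ on $\mathbb T^d\times(0,\infty)$. By convexity and Young's inequality, it satisfies
$$L\big[(z-\delta)_+^2\big]\le2(z-\delta)_+Lz\le-(z-\delta)_+^2+C\kappa^2\varepsilon^2|\nabla u|^2\quad\text{a.e.}$$
Let $\delta\to0$, sum over $i$ and divide by $\varepsilon$. ∎

The function $Q$ is locally Lipschitz for $t>0$. So testing (7) with a smooth nonnegative weight gives a differential inequality valid for a.e. $t$. With the weight $1$, Gronwall's inequality and $Q\le2e$ yield
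$$\int_{\mathbb T^d}Q(x,t)\,dx\le CE_0\big(\kappa^2+\exp(-t/\varepsilon^2)\big).$$
Since $\xi_+\le\sqrt{2eQ}$, Cauchy–Schwarz proves (2).

Next we use the Gaussian weight
$$G_\tau(x)=\tau^{-(d-1)/2}\exp\big(-|x|^2/(4\tau)\big).$$
Convolutions with $G_\tau$ are taken over $\mathbb R^d$.

**Lemma 2.** *Let $0<t_0<t_1$ and $\tau_0=t_1-t_0+\varepsilon^2$. For every $y$,*
$$(G_{\varepsilon^2}*\omega^\varepsilon_{t_1})(y)\le\Big(\frac{\tau_0}{\varepsilon^2}\Big)^{C\kappa}\Big(1+\frac{2\varepsilon^{1+\alpha}}{\tau_0}\Big)\,(G_{\tau_0}*\omega^\varepsilon_{t_0})(y). \tag{8}$$

*Proof.* For $t\in[t_0,t_1]$, put $\tau=t_1-t+\varepsilon^2$ and $\rho(x,t)=G_\tau(x-y)$. Then
$$\partial_t\rho+\Delta\rho=-\frac\rho{2\tau},\qquad \frac{\nabla\rho\otimes\nabla\rho}\rho-\nabla^2\rho=\frac\rho{2\tau}\,\mathrm{Id}.$$
Let $M(t)=\int_{\mathbb R^d}\rho e\,dx$ and $P(t)=\int_{\mathbb R^d}\rho Q\,dx$.

We first recall Ilmanen's computation. Use (4) with $\varphi=\rho$ and (5) with $X=\nabla\rho$ to get
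$$M'=\int\Big(e\,(\partial_t\rho+\Delta\rho)-\Lambda:\nabla^2\rho+2J\cdot\nabla\rho-\rho D\Big)\,dx.$$
Completing the square in each component shows that
$$2J\cdot\nabla\rho-\rho D\le\Lambda:\frac{\nabla\rho\otimes\nabla\rho}{\rho}.$$
Now use $\operatorname{tr}\Lambda-e=\xi\le\sqrt{2eQ}\le\kappa e+Q/(2\kappa)$. We obtain
$$M'\le\frac1{2\tau}\int\rho\,\xi\,dx\le\frac\kappa{2\tau}M+\frac1{4\kappa\tau}P.$$
Testing (7) with $\rho$ gives
$$\varepsilon^2P'\le-\Big(1+\frac{\varepsilon^2}{2\tau}\Big)P+C\kappa^2M.$$

The damping in the second inequality absorbs the $P$-term in the first. Set
$$N=M+\frac{\varepsilon^2}{\kappa\tau}P.$$
Since $\tau'=-1$ and $\tau\ge\varepsilon^2$,
$$N'\le\frac{C\kappa}\tau M+\frac P{\kappa\tau}\Big(\frac14-1+\frac{\varepsilon^2}{2\tau}\Big)\le\frac{C\kappa}\tau N.$$
Thus $\tau^{C\kappa}N$ is nonincreasing in $t$. Finally, $0\le P\le2M$ gives $M\le N\le(1+2\varepsilon^{1+\alpha}/\tau)M$, and (8) follows. ∎

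Because $\alpha<1$, we have $\kappa|\log\varepsilon|\to0$. So the prefactor in (8) tends to $1$ whenever $\tau_0$ tends to a positive number.

## 4. The support of the limit

**Lemma 3.** *There is $\eta=\eta(d,n)>0$ such that, if $t$ is a continuity time and $y\in\operatorname{supp}\omega_t$, then*
$$(G_{r^2}*\omega_{t-r^2})(y)\ge\eta\qquad\text{for all }0<r<\sqrt t.$$

*Proof.* Call $(x,s)$ a *transition point* of $u^\varepsilon$ if $u_i^\varepsilon(x,s)\in[\frac14,\frac34]$ for some $i$.

*Step 1: along a subsequence there are transition points $(y_\varepsilon,t_\varepsilon)\to(y,t)$.*

Suppose not. Then some open cylinder $B\times I\ni(y,t)$ contains no transition point for all small $\varepsilon$. By connectedness there is a vertex $a=a^\varepsilon\in\{0,1\}^n$ such that $v=u-a$ satisfies $|v_i|<\frac14$ on $B\times I$ for every $i$.

On this cylinder we have $h(u_i)\ge|v_i|$, $|h'(u_i)|\ge1/\sqrt2$ and $v_ih'(u_i)\ge0$. So (3) and $\kappa|g|\le\frac18$ give $v_iLv_i\le-\frac12v_i^2$. Consequently
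$$L|v|^2\le-|v|^2-2\varepsilon^2|\nabla v|^2. \tag{9}$$

Since $|v|^2\le2\sum_iW(u_i)\le2\varepsilon e$, we also have
$$g(a)^2\le2g(u)^2+C|v|^2\le C\varepsilon^\alpha e.$$
Integrating over $B$ gives $g(a)^2|B|\le C\varepsilon^\alpha E_0$. But $g(a)\in\sigma\mathbb Z$, so $g(a)=0$ for small $\varepsilon$. Then $|g(u)|\le C|v|$, and by (9)
$$\varepsilon e\le C\big(|v|^2+\varepsilon^2|\nabla v|^2\big)\le-C\,L|v|^2.$$
For $0\le\psi\in C_c^\infty(B\times I)$, integration by parts yields
$$\iint\psi\,e\,dx\,ds\le C\varepsilon\iint|v|^2\,|\partial_s\psi+\Delta\psi|\,dx\,ds\longrightarrow0.$$
Hence $\omega_s(B)=0$ for a.e. $s\in I$. As $t$ is a continuity time, $\omega_t(B)=0$. This contradicts $y\in\operatorname{supp}\omega_t$.

*Step 2: conclusion.*

We have $|u|\le C$ and $|Lu|\le C$. For $s\ge\varepsilon^2$, Duhamel's formula on $[s-\varepsilon^2,s]$ therefore gives
$$\|\nabla u(\cdot,s)\|_\infty\le\frac C\varepsilon+\frac C{\varepsilon^2}\int_0^{\varepsilon^2}\frac{d\tau}{\sqrt\tau}\le\frac C\varepsilon.$$
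So, for small $\varepsilon$, some component $u_i(\cdot,t_\varepsilon)$ lies in $[\frac18,\frac78]$ throughout $B_{c\varepsilon}(y_\varepsilon)$. On this ball $e\ge c/\varepsilon$, whence
$$(G_{\varepsilon^2}*\omega^\varepsilon_{t_\varepsilon})(y_\varepsilon)\ge\eta(d,n)>0.$$

Apply (8) at $y_\varepsilon$ with $t_1=t_\varepsilon$ and $t_0=t-r^2$. Then $\tau_0\to r^2$, so the prefactor tends to $1$. The periodizations of $G_{\tau_0}(\cdot-y_\varepsilon)$ converge uniformly to that of $G_{r^2}(\cdot-y)$. Thus the right side of (8) converges to $(G_{r^2}*\omega_{t-r^2})(y)$. ∎

**Lemma 4.** *If $t$ is a continuity time, then $\mathcal H^{d-1}(S)\le C\omega_t(S)$ for every Borel set $S\subset\operatorname{supp}\omega_t$.*

*Proof.* Work in $\mathbb R^d$. Let $K\subset\operatorname{supp}\omega_t$ be compact and nonempty, and let $0<r<R<\sqrt t$. Choose a maximal $r$-separated set $\{y_1,\dots,y_k\}\subset K$. Separation gives $\sum_j\exp(-|x-y_j|^2/(8r^2))\le C$ for every $x$. Hence
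$$\sum_{j=1}^kG_{r^2}(x-y_j)\le Cr^{1-d}f_R(x),\qquad f_R(x):=\exp\Big(-\frac{\operatorname{dist}(x,K)^2}{8R^2}\Big).$$
Summing Lemma 3 over the points $y_j$, we get
$$kr^{d-1}\le C\int f_R\,d\omega_{t-r^2}.$$
The balls $B_r(y_j)$ cover $K$. Letting $r\to0$ and using continuity at $t$ gives $\mathcal H^{d-1}(K)\le C\int f_R\,d\omega_t$. Letting $R\to0$ gives $\mathcal H^{d-1}(K)\le C\omega_t(K)$.

In particular, the restriction of $\mathcal H^{d-1}$ to $\operatorname{supp}\omega_t$ is a Radon measure. Inner regularity extends the inequality to Borel sets. ∎

## 5. Proof of (b) and (c)

### Step 1. The limit of the Gram matrix

Let $\omega=\omega_t\,dt$ on $\mathbb T^d\times(0,\infty)$. By dominated convergence, $e\,dx\,dt\overset*\rightharpoonup\omega$. The matrices
$$\begin{pmatrix}\Lambda&J\\J^{\mathsf T}&D\end{pmatrix}=\varepsilon\sum_i(\nabla u_i,-\partial_tu_i)\otimes(\nabla u_i,-\partial_tu_i)$$
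are positive semidefinite. By (6), they are bounded in $L^1(\mathbb T^d\times(0,T))$ for each $T$. Along a further subsequence they converge weakly-$*$ to a positive semidefinite matrix-valued measure, with blocks $\bar\Lambda,\bar J,\bar D$.

From $\operatorname{tr}\Lambda=e+\xi$ and (2) we get $\operatorname{tr}\bar\Lambda\le\omega$. So $\bar\Lambda=A\omega$ for a Borel field of symmetric matrices with
$$A\ge0,\qquad\operatorname{tr}A\le1. \tag{10}$$
By positive semidefiniteness, $\bar J$ vanishes on every set on which $\bar\Lambda$ vanishes. Hence $\bar J=H\omega$ for a Borel vector field $H$.

Let $\ell\omega$ be the absolutely continuous part of $\bar D$ with respect to $\omega$. The matrix of densities $\begin{pmatrix}A&H\\H^{\mathsf T}&\ell\end{pmatrix}$ is positive semidefinite $\omega$-a.e. Therefore, at $\omega$-a.e. point,
$$(H\cdot w)^2\le\ell\;w\cdot Aw\qquad\text{for all }w\in\mathbb R^d.$$
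Take first $w\in\ker A$. Then take $w=H$ and use $A\le\mathrm{Id}$. This gives
$$H\perp\ker A\quad\omega\text{-a.e.},\qquad |H|^2\omega\le\bar D. \tag{11}$$
In particular $\int|H|^2\,d\omega\le E_0$.

Multiply (5) by a test function of time and pass to the limit, for $X$ in a countable dense subset of $C^1(\mathbb T^d;\mathbb R^d)$. For a.e. $t$ we obtain
$$\int(\mathrm{Id}-A):\nabla X\,d\omega_t=-\int H\cdot X\,d\omega_t\qquad\text{for all }X\in C^1(\mathbb T^d;\mathbb R^d). \tag{12}$$

For Steps 2 and 3, fix a continuity time $t$ such that (12) holds, $H(\cdot,t)\in L^2(\omega_t)$, and the pointwise statements in (10) and (11) hold $\omega_t$-a.e. Almost every $t$ qualifies. By Lemma 4 and (F1),
$$\Theta^*(\omega_t,y)>0\qquad\text{for }\omega_t\text{-a.e. }y. \tag{13}$$

### Step 2. Equipartition

We claim that $\operatorname{tr}A=1$ holds $\omega_t$-a.e. Let $y$ satisfy (13) and be a Lebesgue point of $\operatorname{tr}A$ and $|H|$ with respect to $\omega_t$. Translate so that $y=0$.

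Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For small $r$ put
$$\chi_r(x)=\chi(|x|/r),\qquad m(r)=\int\chi_r\,d\omega_t>0.$$
Take $X(x)=\chi_r(x)\,x$. Since $\chi'\le0$ and $A\ge0$,
$$(\mathrm{Id}-A):\nabla X=(d-\operatorname{tr}A)\chi_r+\frac{|x|}r\chi'\Big(\frac{|x|}r\Big)\Big(1-\frac{x\cdot Ax}{|x|^2}\Big)\ge(d-\operatorname{tr}A)\chi_r-r\,\partial_r\chi_r.$$
So (12) gives
$$r\,m'(r)\ge\int\big(d-\operatorname{tr}A-r|H|\big)\chi_r\,d\omega_t.$$
The weight $\chi_r=\int_0^1(-\chi'(s))\mathbf 1_{B_{sr}}\,ds$ is a positive combination of indicators of balls centered at $y$. The Lebesgue point property therefore yields
$$\liminf_{r\to0}\frac{r\,m'(r)}{m(r)}\ge d-\operatorname{tr}A(y).$$

If $\operatorname{tr}A(y)<1$, there is $\beta>d-1$ such that $r^{-\beta}m(r)$ is nondecreasing for small $r$. Then $\omega_t(B_{r/2}(y))\le m(r)=O(r^\beta)$, contradicting (13). This proves the claim.

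It follows that $\xi\,dx\,dt\overset*\rightharpoonup(\operatorname{tr}A-1)\omega=0$. Since $|\xi|\le e$, no mass concentrates at $t=0$ or $t=T$, so $\int_0^T\!\int\xi\to0$. Together with $|\xi|=2\xi_+-\xi$ and (2), this gives $\xi\to0$ in $L^1(\mathbb T^d\times(0,T))$. Every sequence $\varepsilon\to0$ has a subsequence to which this argument applies, so (c) is proved.

### Step 3. Rectifiability and perpendicularity

Let $c_1(x),\dots,c_d(x)$ be the columns of $A(x,t)^{1/2}$. They are Borel in $x$, and they satisfy $\sum_kc_k\otimes c_k=A$ and $\sum_k|c_k|^2=1$ $\omega_t$-a.e. Define a $(d-1)$-varifold $V$ by
$$\int\zeta\,dV=\int\sum_{k:\,c_k(x)\ne0}|c_k(x)|^2\,\zeta\big(x,c_k(x)^\perp\big)\,d\omega_t(x).$$
Its weight is $\omega_t$. By (12), its first variation is
$$\delta V(X)=\int\sum_k\big(|c_k|^2\,\mathrm{Id}-c_k\otimes c_k\big):\nabla X\,d\omega_t=-\int H\cdot X\,d\omega_t.$$
By (13) and (F2), $V$ is rectifiable. That is, $\omega_t$ is rectifiable and $V=\omega_t\otimes\delta_{T_x\omega_t}$.

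Consequently, for $\omega_t$-a.e. $x$, every nonzero $c_k(x)$ is normal to $T_x\omega_t$. So $\ker A=T_x\omega_t$, and (11) gives $H\perp T_x\omega_t$.

Finally, let $S$ be a countably $(d-1)$-rectifiable Borel set of full $\omega_t$-measure. Lemma 4 gives $\mathcal H^{d-1}(\operatorname{supp}\omega_t\setminus S)=0$, so the support itself is rectifiable. This proves (B1).

### Step 4. Brakke's inequality

Let $0\le t_1<t_2<\infty$ and let $\varphi\ge0$ be $C^1$. Integrating (4) gives
$$\int\varphi\,d\omega_t^\varepsilon\Big|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int\big(-\varphi D+J\cdot\nabla\varphi+e\,\partial_t\varphi\big)\,dx\,dt.$$
The left side converges to the left side of (B2), because $\omega_t^\varepsilon\overset*\rightharpoonup\omega_t$ at every time, including $t=0$.

By (6), the integrals of $e$ and $|J|$ over short time intervals are uniformly small. So the last two terms on the right converge to
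$$\int_{t_1}^{t_2}\!\!\int\big(H\cdot\nabla\varphi+\partial_t\varphi\big)\,d\omega_t\,dt.$$
For the remaining term, lower semicontinuity on open sets and (11) give
$$\liminf_{\varepsilon\to0}\int_{t_1}^{t_2}\!\!\int\varphi D\,dx\,dt\ge\int_{\mathbb T^d\times(t_1,t_2)}\varphi\,d\bar D\ge\int_{t_1}^{t_2}\!\!\int\varphi|H|^2\,d\omega_t\,dt.$$
This proves (B2) and completes the proof of the theorem. ∎
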